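\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\NN}{\mathcal N}\newcommand{\TT}{\mathcal T}\newcommand{\BB}{\mathcal B}
\newcommand{\al}{\alpha}\newcommand{\g}{\gamma}\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}\newcommand{\s}{\sigma}\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}\newcommand{\ges}{\gtrsim}
\newcommand{\lap}{\lessapprox}\newcommand{\gap}{\gtrapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\x}{\mathbf x}\newcommand{\bn}{\mathbf n}\newcommand{\bm}{\mathbf m}
\newcommand{\ind}{\mathbf 1}
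\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The well-posedness threshold for the periodic cubic fractional NLS]
{On the well-posedness threshold for the periodic cubic fractional nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the renormalized cubic nonlinear Schr\"odinger equation on the circle with dispersion $|n|^\al$, $\al>2$. We prove global well-posedness in $H^s$ for $s>\max\{-\frac\al6,\frac{2-\al}4\}$, improving the range $s\ge\frac{2-\al}6$ of Brun, Li, Liu, and Zine. For $\al\ge4$ and $s<-\frac\al6$, we prove that the solution map has no continuous extension to $H^s$. Hence $-\frac\al6$ is the exact threshold when $\al\ge6$. Well-posedness comes from a cancellation in the six-wave interaction coefficient, and ill-posedness from an infinite tree of six-wave resonances.
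\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The cubic fractional NLS on the circle}
Let $\al>2$, $\T=\R/(2\pi\Z)$, and let $D^\al$ be the Fourier multiplier with symbol $\om(n)=|n|^\al$. The equation $i\partial_tu=D^\al u+|u|^2u$ is globally well-posed in $H^s(\T)$ for all $s\ge0$ \cite[Appendix B]{FT}. Below $L^2$ there are non-existence results \cite{GO,OW,BLLZ}, and one studies instead the renormalized equation
\begin{equation}\label{eq}
i\partial_tu=D^\al u+\Big(|u|^2-2\fint|u|^2\Big)u .
\end{equation}
For $L^2$ data the two equations differ by a time-dependent phase. In particular, smooth data give global smooth solutions of \eqref{eq}. For $u=\sum u_ne^{inx}$, the equation reads
\begin{equation}\label{eqF}
i\dot u_n=(\om(n)-|u_n|^2)u_n+\NN_n(u),\qquad
\NN_n(u)=\sum_{\substack{n_1+n_2=m+n\\ m\ne n_1,n_2}}u_{n_1}u_{n_2}\bar u_m .
\end{equation}

For $\al=4$, Oh-Wang \cite{OW} proved global well-posedness for $s>-\frac13$ and global existence for $s>-\frac9{20}$, and Kwak \cite{Kw} studied the local theory at $s=-\frac13$. Miyaji-Tsutsumi \cite{MT} treated a related third order equation for $s>-\frac16$. For all $\al>2$, Brun-Li-Liu-Zine \cite{BLLZ} proved global well-posedness for $s\ge\frac{2-\al}6$. In the other direction, Choffrut-Pocovnicu \cite{CP} proved norm inflation for $s<\frac{1-2\al}6$. To our knowledge these are the best results available. We improve both sides, and the new exponents meet when $\al\ge6$.

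\subsection{Well-posedness}
As in \cite{OTW,BLLZ}, set $\mathcal J[u]_n(t)=e^{-it|u_n(0)|^2}u_n(t)$. Let $X^{s,b}$ be the Bourgain space of $D^\al$.

\begin{theorem}[Global well-posedness]\label{T1}
Let $\al>2$ and $\max\{-\frac\al6,\frac{2-\al}4\}<s<0$, and let $b>\frac12$ be close to $\frac12$. For every $u_0\in H^s(\T)$, equation \eqref{eq} has a unique solution $u\in C(\R;H^s)$ with $u(0)=u_0$ such that $\mathcal J[u]\in X^{s,b}$ locally in time. For each $T>0$, the map $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$, and
\begin{equation}\label{act}
\sup_{|t|\le T}\sum_n\big||u_n(t)|^2-|u_n(0)|^2\big|<\infty .
\end{equation}
\end{theorem}

The uniqueness class is that of \cite{BLLZ}. In it, the series defining $\NN_n(u)$ converges as a distribution in time (Lemma \ref{Ltri}). For $\al=4$ the theorem gives $s>-\frac12$, which also goes beyond the existence result of \cite{OW}. White noise data are covered for $\al>4$, instead of $\al>5$.

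We work in the framework of Takaoka-Tsutsumi \cite{TT}, as used in \cite{MT,Kw,BLLZ}, where the main point is to control the actions $|u_n|^2$. One integration by parts in time expresses their variation by a sextic form. At frequency $N$, each of the nine terms in its symbol can be as large as $N^{2-\al}$, and this is the source of the exponent $\frac{2-\al}6$. We show that their sum is $O(N^{-\al})$ on the resonant set when the frequencies are comparable, with a matching bound in general (Proposition \ref{Psix}). This sum is the six-wave coefficient of Zakharov-Schulman \cite{ZS}, known to vanish when $\al=2$; see \cite{SY} for a recent study of such coefficients in Dysthe equations. To pass to large times we use the $H^s_M$-norms of \cite{OW} and a corrected mass in the spirit of the $I$-method \cite{CKSTT1,BLLZ}.

\subsection{Ill-posedness}

\begin{theorem}[Ill-posedness]\label{T2}
Let $\al\ge4$ and $s<-\frac\al6$. For every sufficiently small $T>0$ and every $\eta>0$, there are an integer $n_*$ and two sequences $u^J,\tilde u^J$ of smooth solutions of \eqref{eq}, bounded by $\eta$ in $C([0,T];H^s)$, whose initial data converge in $H^s$ to the same limit, and such that
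\[
\liminf_{J\to\infty}\Big|u^J_{n_*}(T)\,\overline{u^J_{-n_*}(T)}-\tilde u^J_{n_*}(T)\,\overline{\tilde u^J_{-n_*}(T)}\Big|>0 .
\]
In particular, the solution map does not extend continuously from any neighborhood of $0$ in $H^s$ to $C([0,T];\mathcal D'(\T))$.
\end{theorem}

Since $\om$ is even, every triple of frequencies with zero sum is in exact resonance with its negative. Each such resonance acts as a pendulum, which can be made arbitrarily stiff when $s<-\frac\al6$. We link the pendula along a binary tree. The motion of the root then depends on how the tree is terminated, however high the frequency at which this is done. Reducing to a model on a designed set of frequencies follows \cite{CKSTT2}, and pendulum dynamics from a six-wave resonance appear in \cite{GT}. The dependence on the termination is analogous to the difference between free and wired currents on a tree \cite{LP}.

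\begin{remark}
For $\al\ge6$ the two theorems decide every $s<0$ except $s=-\frac\al6$. For $2<\al<6$ we do not determine the threshold. When $\al=4$, for example, the range $-\frac23\le s\le-\frac12$ remains open. We do not expect $\frac{2-\al}4$ to be optimal, but going below it seems to require analogues of Proposition \ref{Psix} for eight and more waves.
\end{remark}

\begin{remark}
Both theorems hold for the focusing sign. The sign plays no role in Theorem \ref{T1}. For Theorem \ref{T2}, reverse the sign of the negative Fourier modes of the data; this leads to the same system \eqref{pend}.
\end{remark}

\subsection{Organization of the paper}
Section \ref{S2} contains notation and elementary lemmas. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorem \ref{T2} in Section \ref{S4}.

\section{Notations, function spaces, and preliminary estimates}\label{S2}

\subsection{Notations}
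The letter $\g$ denotes a positive constant depending only on $\al$ and $s$, which may decrease from line to line. The parameter $\eps>0$ is small compared with all values of $\g$. For $M\ge1$ put $\jb n_M=\max(M,|n|)$ and $\|f\|_{H^s_M}=\|\jb n_M^sf_n\|_{\ell^2}$. Implicit constants do not depend on $M$. For dyadic $K$, $P_K$ is the Littlewood-Paley projection.

A \emph{quartet} is $v=(n_1,n_2;m_1,m_2)$ with $n_1+n_2=m_1+m_2$. A \emph{sextet} is $\x=(\bn;\bm)=(n_1,n_2,n_3;m_1,m_2,m_3)$ with $\sum n_i=\sum m_i$. The entries are integers unless stated otherwise. In both cases we write $h[\,\cdot\,]=\sum h(n_i)-\sum h(m_i)$, and $u_v$ or $u_\x$ for $\prod u_{n_i}\bar u_{m_i}$. Set
\[
\Phi(v)=\om[v],\qquad \Omega=\om[\x],\qquad p=n_1-m_1,\qquad q=n_2-m_1,\qquad \pi(v)=|pq| .
\]
Let $K(v)$ be the largest absolute value of an entry of $v$. A quartet is \emph{non-resonant} if $\pi(v)\ne0$, and \emph{diagonal} if all its entries are equal. For a sextet, $N_{\max}$ and $N_{\min}$ are the largest and smallest absolute values of the entries, and $\diam\x$ is the diameter of the set of entries.

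A sextet has nine \emph{channels}, indexed by $(k,l)\in\{1,2,3\}^2$. The channel $(k,l)$ is the pair of quartets
\[
v=(n_i,n_j;m_l,\xi),\qquad v'=(n_k,\xi;m_{l'},m_{l''}),\qquad \xi=n_i+n_j-m_l,
\]
where $\{i,j,k\}=\{l,l',l''\}=\{1,2,3\}$. Thus $h[v]+h[v']=h[\x]$. We put $\Phi^*=\max(|\Phi(v)|,|\Phi(v')|)$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{Lphi}
For a real quartet and $h$ with $h''\in L^1_{\rm loc}$,
\begin{equation}\label{dd}
h[v]=-pq\int_0^1\!\!\int_0^1h''(m_1+ap+a'q)\,da\,da' .
\end{equation}
For $h''=|\cdot|^\theta$ with $\theta>-1$, the double integral is comparable to $K(v)^\theta$. In particular, $|\Phi(v)|\sim\pi(v)K(v)^{\al-2}$.
\end{lemma}

\begin{proof}
The formula is the fundamental theorem of calculus. The size of the integral is clear if $|p|+|q|\le K(v)/2$. Otherwise, integrate first in the variable with the larger coefficient.
\end{proof}

\begin{lemma}\label{Lch}
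If one quartet of a channel is non-resonant and the other is non-resonant or diagonal, then $\Phi^*\ges N_{\max}^{\al-2}\diam\x\ge N_{\max}^{\al-2}$.
\end{lemma}

\begin{proof}
The quartets share the entry $\xi$, so one of them has diameter at least $\frac12\diam\x$. It is non-resonant, with $\pi\ges\diam\x$ and $K\ges N_{\max}$.
\end{proof}

In the rest of this section and in Section \ref{S3}, we set
\[
\s=-s,\qquad 0<\s<\s_*=\min\big\{\tfrac\al6,\tfrac{\al-2}4\big\},\qquad \dl=M^{-4\s_*}.
\]
Note that $5\s<\al-1$. Given a quartet, let $K_1\ge\dots\ge K_4$ be the values of $\jb\cdot_M$ at its entries, and put $W(v)=(K_1K_2K_3/K_4)^\s$.

\begin{lemma}\label{LW}
We have $W(v)^2\les\big(K_1^{4\s_*}+|\Phi(v)|/M\big)^{1-\g}$.
\end{lemma}

\begin{proof}
If $K_3\le10K_4$, then $W^2\les K_1^{4\s}$. Otherwise Lemma \ref{Lphi} gives $|\Phi|\ges K_1^{\al-1}K_3$, and
\[
MW^2\le K_1^{4\s}K_3(K_3/K_4)^{2\s-1}\le K_3K_1^{\max(4\s,\,6\s-1)}\les K_1^{-\g}|\Phi| .
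\]
Since $|\Phi|\les K_1^\al$, the claim follows.
\end{proof}

\subsection{Fourier restriction norm method}
Call $\mu:\Z\to\R$ \emph{admissible} if $|\mu(n)-\om(n)|\le|n|^{3(\al-2)/4}$. Then $|\Phi(v)|\les\jb{\mu[v]}$ for non-resonant $v$. Similarly, $|\Omega|\les\jb{\mu[\x]}$ whenever $|\Omega|\ges N_{\max}^{\al-2}$. Define
\[
\|u\|_{Y^{s,a}}=\big\|\jb n_M^s\,\|e^{it\mu(n)}u_n\|_{H^a_t}\big\|_{\ell^2_n},
\qquad b=\tfrac12+\eps,\qquad b'=\tfrac12-2\eps,
\]
and let $Y_T^{s,a}$ be the space of restrictions to $[0,T]$. Bounded changes of $\mu$ give equivalent norms.

The following facts are standard \cite[Section 2.6]{Tao} and uniform in $\mu$. The space $Y^{s,b}$ embeds in $C_tH^s_M$, and multiplication by the indicator of a time interval is bounded on $Y^{s,b'}$. If $(i\partial_t-\mu(D))u=F+G$ on $[0,T]$ with $T\le1$, then
\begin{equation}\label{lin}
\|u\|_{Y_T^{s,b}}\les\|u(0)\|_{H^s_M}+T^\eps\|F\|_{Y_T^{s,-b'}}+T^{\frac12-\eps}\|G\|_{L^2_TH^s_M}.
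\end{equation}
For smooth $u$, the norm $\|u\|_{Y_T^{s,b}}$ is continuous in $T$ \cite[Lemma 2.7]{BLLZ}. By \eqref{lin}, its limit as $T\to0$ is $O(\|u(0)\|_{H^s_M})$.

\section{Well-posedness on the circle}\label{S3}

\subsection{Strichartz estimates}
We use the following result of Bourgain-Demeter \cite[Theorem 2.2]{BD}. Let $\Lambda$ be a $K^{-1}$-separated subset of a fixed compact $C^2$ plane curve with non-vanishing curvature. Then the $L^6$ average of $\sum_{\xi\in\Lambda}a_\xi e^{i\xi\cdot y}$ over any disc of radius $\ges K^2$ is $\les K^\eps\|a\|_{\ell^2}$.

Apply this to the points $(n/K,-\om(n/K))$ with $y=(Kx,K^\al t)$, and use periodicity in $x$. For $\mu=\om$ and $|I|=K^{2-\al}$, this gives
\begin{equation}\label{L6}
\|e^{-it\mu(D)}P_Kf\|_{L^6(I\times\T)}\les K^\eps(|I|+K^{2-\al})^{1/6}\|f\|_{L^2}.
\end{equation}
On such an interval we may expand $e^{-it(\mu-\om)}$ in a Taylor series, so \eqref{L6} holds for all admissible $\mu$. Summing over intervals gives it for all $I$.

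\begin{lemma}\label{Lstr}
\textup{(i)} $\|P_KU\|_{L^6_{t,x}}\les K^{C\eps}\|U\|_{Y^{0,b'}}$.

\noindent\textup{(ii)} Let $|I|\le\dl$ and $\|u\|_{Y^{0,b}}\le1$, and define $U$ by $\widehat U=|\widehat{\ind_Iu}|$ \textup{(}space-time transforms\textup{)}. Then
\[
\|U\|_{Y^{0,b'}}\les1,\qquad \|U\|_{L^{18}_tL^2_x}\les M^{C\eps}\dl^{1/18},\qquad
\|P_KU\|_{L^6_{t,x}}\les(KM)^{C\eps}\dl^{1/6}\ell_K^{1/4},
\]
where $\ell_K=1$ if $K\ge M/20$ and $\ell_K=M$ otherwise.
\end{lemma}

\begin{proof}
By \eqref{L6} and transference \cite[Lemma 2.9]{Tao}, $\|P_KU\|_{L^6}\les K^\eps\|U\|_{Y^{0,b}}$. By Sobolev's inequality, $\|P_KU\|_{L^6}\les K^{1/3}\|U\|_{Y^{0,1/3}}$. Interpolation gives (i).

The first bound in (ii) is clear. The norm of $U(\dl\,\cdot)$ in the space $Y^{0,b'}$ associated with $\dl\mu$ is
\[
\dl^{-1/2}\big\|\jb{\dl(\tau+\mu(n))}^{b'}\widehat U\big\|_{L^2_\tau\ell^2_n}
\les\|u\|_{L^\infty_tL^2_x}+\dl^{-2\eps}\|U\|_{Y^{0,b'}}\les M^{C\eps}.
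\]
Sobolev's inequality in time gives the second bound. By \eqref{L6} and Bernstein's inequality, the $L^6$ constant of $e^{-it\dl\mu(D)}P_K$ on unit time intervals is at most a multiple of
\[
K^\eps\min\{K^{1/3},\,1+(K^{2-\al}/\dl)^{1/6}\}.
\]
The minimum is $O(1)$ if $K\ges M$, and it is always $O(\dl^{-1/(3\al)})=O(M^{1/4})$. The proof of (i) now gives the third bound.
\end{proof}

\subsection{Multilinear estimates}

\begin{lemma}\label{Lquad}
Let $a(v)$ be supported on non-resonant quartets with $K(v)\sim K$, and suppose $|a(v)|\le|\Phi(v)|^{1/2}$. Then
\[
\Big|\int_\R\sum_va(v)U^1_{n_1}U^2_{n_2}\overline{U^3_{m_1}U^4_{m_2}}\,dt\Big|\les K^{C\eps}\prod_j\|U^j\|_{Y^{0,b'}} .
\]
\end{lemma}

\begin{proof}
Apply Plancherel's theorem in time and take absolute values. The alternating sum of the four modulations $\lambda_j=\tau_j+\mu(\cdot)$ equals $\mu[v]$. Hence $|a(v)|\les K^{C\eps}\max_j\jb{\lambda_j}^{b'}$. Put the function with the largest modulation in $L^2_{t,x}$ and the other three in $L^6_{t,x}$, using Lemma \ref{Lstr}(i).
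\end{proof}

\begin{lemma}\label{Ltri}
Split the trilinear form $\NN(u^1,u^2,u^3)$ into the parts $\NN_{\le L}$ and $\NN_{>L}$ with $K(v)\le L$ and $K(v)>L$. If $\|u^j\|_{Y^{s,b}}\le1$ and $L\ge M$, then
\[
\|\NN_{>L}\|_{Y^{s,-b'}}\les L^{-\g},\qquad \|\NN_{\le M}\|_{L^2_tH^s_M}\les M^{2\s+C\eps}.
\]
\end{lemma}

\begin{proof}
After duality, the Sobolev weights are bounded by $W(v)$. If $K(v)>M$, Lemma \ref{LW} gives $W(v)\les K(v)^{-\g}|\Phi(v)|^{1/2}$, and Lemma \ref{Lquad} applies. If $K(v)\le M$, then $W(v)=M^{2\s}$, and we use three $L^6$ estimates.
\end{proof}

For a sextet, let $\ell=M$ if $N_{\min}<M/20$ and $\ell=1$ otherwise. Put $\Lambda=\max(1,(\dl\ell)^{-1})$. Let $\Pi_M$ be the product of $\jb\cdot_M^\s$ over the six entries, and let $\Sigma=\sum\pi(v)^{-1}$, summed over the non-resonant quartets of all the channels.

\begin{lemma}\label{Lsex}
Let $|I|\le\dl$. Suppose that $R$ is supported on sextets with $N_{\max}\ge M/3$ and that
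\[
|R(\x)|\,\Pi_M\les N_{\max}^{-\g}\big(\Lambda+\Lambda^{1/2}\jb{\mu[\x]}^{1/2}\Sigma\big).
\]
Then
\[
\sum_\x|R(\x)|\,\Big|\int_Iu^1_{n_1}u^2_{n_2}u^3_{n_3}\overline{u^4_{m_1}u^5_{m_2}u^6_{m_3}}\,dt\Big|\les\prod_j\|u^j\|_{Y^{s,b}} .
\]
\end{lemma}

\begin{proof}
Normalize the six norms and restrict to $N_{\max}\sim N$. Let $U^j$ be the function that Lemma \ref{Lstr}(ii) associates with $\jb D_M^su^j$, and split it into frequencies below and above $M/20$. At most four entries are below $M/20$, since the second largest is at least $N_{\max}/5$. By both parts of Lemma \ref{Lstr}, the product of the six $L^6$ norms is $\les N^{C\eps}\min(1,\dl\ell)$. This handles the first term.

In the second term, $\jb{\mu[\x]}^{1/2}\les N^{C\eps}\max_j\jb{\lambda_j}^{b'}$. Absorb this weight into the corresponding $U^j$, which is then bounded in $L^2_{t,x}$. By symmetry, consider the term of $\Sigma$ with $\pi=|n_1-m_1||n_2-m_1|$. Return to physical time, sum first in $m_1$, and then in $p$ and $q$. The result is at most
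\[
\log^2(2+N)\int\|U^1\|_{L^2_x}\|U^2\|_{L^2_x}\|U^4\|_{L^2_x}\|U^3U^5U^6\|_{L^1_x}\,dt .
\]
Put the weighted function in $L^2_{t,x}$, two unweighted functions among $U^3,U^5,U^6$ in $L^6_{t,x}$, and the remaining three in $L^{18}_tL^2_x$. This gives $N^{C\eps}\min(1,(\dl\ell)^{1/2})$. Finally, sum over dyadic $N$.
\end{proof}

\subsection{The six-wave coefficient}
Call a sextet \emph{unpaired} if $n_i\ne m_l$ for all $i,l$. All its eighteen quartets are then non-resonant. Let $\Phi_{\min}$ be the least of their values $|\Phi|$, and put
\[
\TT(\x)=\sum_{\text{channels}}\frac1{\Phi(v)} .
\]

\begin{proposition}\label{Psix}
There is $c>0$ such that every unpaired real sextet with $|\Omega|\le c\,\Phi_{\min}$ satisfies
\[
|\TT|\les N_{\max}^{1-\al}N_{\min}^{-1}+|\Omega|\,\Phi_{\min}^{-2}.
\]
For integer sextets, $N_{\min}$ may be replaced by $\jb{N_{\min}}$.
\end{proposition}

\begin{proof}
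The last assertion follows from Lemma \ref{Lch}, which gives $\Phi_{\min}\ges N_{\max}^{\al-1}$ when $N_{\min}=0$. By homogeneity, let $N_{\max}=1$, and write $\nu=N_{\min}>0$ and $d_0=\diam\x$. The bound is trivial if $\Phi_{\min}\ges\nu$, so we assume $\Phi_{\min}\le\nu$.

\smallskip\noindent\textbf{Reduction to $\Omega=0$.}
The triples $\bn$ and $\bm$ have the same mean, so one of them has two entries at distance at least $d_0/2$. Move these two entries by $t$ and $-t$. For $|t|\le d_0/8$ we have $|\partial_t\Omega|\ges d_0$, while $|\partial_t\Phi|\les d_0$ for every quartet. Since $\Phi_{\min}\les\min(d_0^2,\nu)$, the function $\Omega$ vanishes at some $t$ with
\[
|t|\les|\Omega|/d_0\les c\min(d_0,\nu/d_0)\les c\nu .
\]
Each $\Phi$ changes by $O(|\Omega|)$, so $\TT$ changes by $O(|\Omega|\Phi_{\min}^{-2})$. The quantities $N_{\max}$ and $N_{\min}$ change by a bounded factor. It therefore suffices to prove $|\TT|\les\nu^{-1}$ when $\Omega=0$ and $N_{\max}=1$.

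Now $\Phi(v')=-\Phi(v)$ in every channel. Fix small constants $\eta\ll\rho\ll1$. We may assume that $|\Phi(v)|=|\Phi(v')|\le\eta^\al$ in some channel. Since $|\Phi|\ges\min(|p|,|q|)^\al$, each of these two quartets contains a pair $(n_i,m_l)$ at distance $O(\eta)$. After relabeling, $|n_i-m_i|\les\eta$ for $i=1,2,3$.

\smallskip\noindent\textbf{Case 1:} $\diam\x\le\rho$.
By reflection, all entries lie in $[1-\rho,1]$. Let $e_r(\bn)=\sum_i(n_i-1)^r$ and $E_r=e_r(\bn)-e_r(\bm)$, so that $E_1=0$. For $h(\xi)=\xi^2$ we have $h[\x]=E_2$, and hence
\[
E_2\TT=\sum_{\text{channels}}\Big(\frac{h[v]}{\Phi(v)}-\frac{h[v']}{\Phi(v')}\Big)=G(\bn,\bm)-G(\bm,\bn),
\qquad G(\bn,\bm)=\sum_{\text{channels}}\frac{h[v]}{\Phi(v)} .
\]
By \eqref{dd}, $G$ extends holomorphically to a neighborhood of $(1,\dots,1)$ in $\mathbb C^6$. It is symmetric in $\bn$ and in $\bm$, so it is a holomorphic function of $e_r(\bn)$ and $e_r(\bm)$, $r=1,2,3$. Therefore $|E_2\TT|\les|E_2|+|E_3|$.

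Likewise, $\sum\om(n_i)$ is a holomorphic function of $(e_1,e_2,e_3)$, and its derivative in $e_3$ at the origin is $\om'''(1)/6\ne0$. Thus $\Omega=0$ implies $|E_3|\les|E_2|$. In particular $E_2\ne0$, since otherwise $\bm$ would be a permutation of $\bn$. We conclude that $|\TT|\les1$.

\smallskip\noindent\textbf{Case 2:} $\diam\x>\rho$.
One of the three pairs, say $(n_3,m_3)$, is at distance at least $\rho/4$ from the other four entries. The channel $(3,3)$ then has $|\Phi(v)|\ges1$.

The four channels with $k,l\in\{1,2\}$ form two couples. In each couple,
\[
v=(n_3,n_i;m_l,n_3+a),\qquad\tilde v=(n_3,n_{3-i};m_{3-l},n_3+\tilde a),\qquad n_3+a+\tilde a=m_3 .
\]
We have $|\Phi(v)|\ges|a|$ and $|\Phi(\tilde v)|\ges|\tilde a|$. Since $\Omega=0$,
\[
\Phi(v)+\Phi(\tilde v)=\om(n_3)+\om(m_3)-\om(n_3+a)-\om(n_3+\tilde a)=O(|a\tilde a|).
\]
So each couple contributes $O(1)$.

For the last four channels, put $d=n_3-m_3$ and $\phi(\xi)=\int_0^1\om'(\xi+ad)\,da$. Then $\Phi(n_3,\xi;m_3,\xi+d)=d(\phi(m_3)-\phi(\xi))$. Let $h=\chi/(\phi(m_3)-\phi)$, where $\chi$ is smooth, vanishes for $|\xi-m_3|\le\rho/16$, and equals one for $|\xi-m_3|\ge\rho/8$. These channels contribute
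\[
d^{-1}\big(h(n_1)+h(n_2)-h(m_1-d)-h(m_2-d)\big).
\]
Both $h$ and $h'$ are bounded on $[-2,2]$. We may therefore assume $|d|\le\nu/10$, and write the contribution as $d^{-1}h[v_0]+O(1)$ with the quartet $v_0=(n_1,n_2;m_1,m_2-d)$.

Let $K=K(v_0)\ge\nu$. From $\Omega=0$ we get $|\Phi(v_0)|\les|d|$. On $[-K,K]$ we have
\[
|h''(\xi)|\les K^{\al-3}+\int_0^1|\xi+ad|^{\al-3}\,da .
\]
This is clear for $K>\frac14$. For $K\le\frac14$ we have $|m_3|\ge\frac12$, so $\chi=1$ on $[-K,K]$ and $|h''|\les|\phi'|^2+|\phi''|$ there. Lemma \ref{Lphi} now gives
\[
|h[v_0]|\les\pi(v_0)K^{\al-3}\les|\Phi(v_0)|/K\les|d|/\nu .\qedhere
\]
\end{proof}

\subsection{Resonant estimates}
For $g:\Z\to\R$, let $\rho_g(v)=g[v]/\Phi(v)$ if $v$ is non-resonant, and $\rho_g(v)=0$ otherwise. Put
\[
Q_g(u)=\sum_ng(n)|u_n|^2,\qquad B_g(u)=\tfrac12\sum_v\rho_g(v)u_v .
\]
Let $c(v)$ equal $1$ on non-resonant quartets, $-1$ on diagonal ones, and $0$ otherwise. For smooth solutions and bounded $g$, equation \eqref{eqF} gives
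\begin{align}
\tfrac d{dt}Q_g&=\tfrac i2\sum_vg[v]u_v,\label{dQ}\\
\tfrac d{dt}(Q_g+B_g)&=-2\im\sum_\x c(v')\rho_g(v)u_\x=\tfrac i9\sum_\x R_g(\x)u_\x .\label{dE}
\end{align}
In the middle expression $(v,v')$ is any one fixed channel, and
\[
R_g=\sum_{\text{channels}}\big(c(v')\rho_g(v)-c(v)\rho_g(v')\big).
\]
The symbol $R_g$ is symmetric in $\bn$ and in $\bm$, and changes sign when they are exchanged. So it vanishes when $\bm$ is a permutation of $\bn$. On unpaired sextets,
\begin{equation}\label{Rg}
R_g=g[\x]\,\TT-\Omega\sum_{\text{channels}}\frac{g[v']}{\Phi(v)\Phi(v')} .
\end{equation}

Suppose that $|g|\le1$ and that $g$ is constant on $[-M,M]$. Then $g[v]\ne0$ requires $K(v)>M$, and in that case $K(v)^{4\s}/|\Phi(v)|\les M^{-\g}\pi(v)^{-1-\g}$. Summing first in $m_1$, we obtain
\begin{equation}\label{bdry}
|B_g(u)|\les M^{-\g}\|u\|_{H^s_M}^4 ,
\end{equation}
together with its quadrilinear version.

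From now on in this section, $\|u_0\|_{H^s_M}\le1$ and
\begin{equation}\label{mu}
\mu(n)=\om(n)-|u_n(0)|^2\ind_{|n|>M}.
\end{equation}
Thus $|\mu(n)-\om(n)|\le|n|^{(\al-2)/2}$, and $\mu$ is admissible.

\begin{proposition}\label{Pres}
Let $0\le t\le T\le\dl$, and let $u,\tilde u$ be solutions with data $u_0$ whose $Y^{s,b}_T$-norms are at most $X$. Then
\begin{align}
\sum_{|n|>M}\big||u_n(t)|^2-|u_n(0)|^2\big|&\les M^{4\s}(X^4+X^6),\label{A1}\\
\sum_{|n|>M}\big||u_n(t)|^2-|\tilde u_n(t)|^2\big|&\les M^{4\s}(X^3+X^5)\|u-\tilde u\|_{Y^{s,b}_T}.\label{A2}
\end{align}
If $u$ is smooth and $g(n)=\jb n_M^{2s}$, then
\begin{equation}\label{A3}
\big|(Q_g+B_g)(u(t))-(Q_g+B_g)(u_0)\big|\les\dl M^{-\g}X^6 .
\end{equation}
\end{proposition}

\begin{proof}
Write $N=N_{\max}$.

\smallskip\noindent\textbf{Step 1:} a bound for a single channel.
Let $|g(n)|\le\jb n_M^{2s}$ with $g$ constant on $[-M,M]$. If $c(v')\rho_g(v)\ne0$, then $K(v)>M$ and $N\ge M/3$, and
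\[
|c(v')\rho_g(v)|\,\Pi_M\les W(v)W(v')/|\Phi(v)| .
\]
Lemma \ref{Lch} gives $\Phi^*/\ell\ges N^{\al-2}$. By Lemma \ref{LW}, both $W(v)^2$ and $W(v')^2$ are $\les N^{-\g}\Phi^*/\ell$.

If $|\Phi(v')|\le2|\Phi(v)|$, the weighted symbol is therefore $\les N^{-\g}/\ell\le\dl N^{-\g}\Lambda$. Otherwise $\Phi^*\sim|\Omega|\les\jb{\mu[\x]}$, and we use
\[
\frac{W(v)}{|\Phi(v)|}\les\frac{K(v)^{3\s+2-\al}M^{-\s}}{\pi(v)}\le\frac{\dl^{1/2}}{\pi(v)} .
\]
The weighted symbol is then $\les\dl N^{-\g}\Lambda^{1/2}\jb{\mu[\x]}^{1/2}\Sigma$. By Lemma \ref{Lsex}, the time integral of the middle series in \eqref{dE} converges absolutely and is $O(\dl M^{-\g}X^6)$. This proves \eqref{A3}.

\smallskip\noindent\textbf{Step 2:} the identity for rough solutions.
Let $g$ have finite support in $\{|n|>M\}$. Each $u_n$ lies in $H^b_t$, and the series for $\NN_n(u)$ converges in $H^{b-1}_t$ by Lemma \ref{Ltri}. Multiplication $H^b_t\times H^{b-1}_t\to H^{b-1}_t$ and integration over $[0,t]$ on $H^{b-1}_t$ are continuous, since $1-b<\frac12<b$. So the product rule applies to $|u_n|^2$ and to each $u_v$, and can be integrated in time. We may sum over $v$, because the boundary terms and the sextic terms converge absolutely by \eqref{bdry} and Step 1. Thus \eqref{dE} holds for $u$ and $\tilde u$ in integrated form.

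\smallskip\noindent\textbf{Step 3:} a bound for the full symbol.
Let $g$ be as in Step 2, with $|g|\le1$. We claim that
\begin{equation}\label{claim}
|R_g|\,\Pi_1\les N^{-\g}\big(1+\jb{\mu[\x]}^{1/2}\Sigma\big).
\end{equation}
On the support of $R_g$ at most four entries are below $M/20$, so $\Pi_M\les M^{4\s}\Pi_1$. Given the claim, \eqref{A1} and \eqref{A2} follow from \eqref{dE}, \eqref{bdry}, Lemma \ref{Lsex}, and multilinearity, by taking the supremum over $g$.

We begin with an observation, which is symmetric in the two quartets of a channel. Suppose that $v$ is non-resonant, $c(v')\ne0$, and $|\Phi(v)|\les|\Omega|$. Then $N^{\al-2}\les\Phi^*\les|\Omega|\les\jb{\mu[\x]}$. Lemma \ref{LW} with $M=1$ gives
\begin{equation}\label{off}
\frac{\Pi_1}{|\Phi(v)|}\le\frac{K(v)^{4\s}W(v')}{|\Phi(v)|}\les N^{-\g}\frac{\jb{\mu[\x]}^{1/2}}{\pi(v)} .
\end{equation}

Let $\x$ be unpaired. If $|\Omega|>c\,\Phi_{\min}$, then $|R_g|\les\Phi_{\min}^{-1}$, and we apply \eqref{off} to a quartet attaining $\Phi_{\min}$. If $|\Omega|\le c\,\Phi_{\min}$, then \eqref{Rg} and Proposition \ref{Psix} give
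\[
|R_g|\,\Pi_1\les N^{5\s+1-\al}\jb{N_{\min}}^{\s-1}+N^{6\s}|\Omega|\,\Phi_{\min}^{-2}.
\]
The first term is $O(N^{-\g})$, because $5\s<\al-1$ and $6\s<\al$. In the channel attaining $\Phi_{\min}$ the two values of $|\Phi|$ are comparable, and one of the quartets, say $v$, contains the largest entry of $\x$. So $\Phi_{\min}\sim\pi(v)N^{\al-2}$. Moreover,
\[
|\Omega|\les\min\big\{\Phi_{\min},\,|\mu[\x]|+N^{(\al-2)/2}\big\}\les\Phi_{\min}^{1/2}\jb{\mu[\x]}^{1/2}.
\]
The second term is thus $\les N^{6\s-\frac32(\al-2)}\jb{\mu[\x]}^{1/2}/\pi(v)$, as required.

Finally, let $n_3=m_3$, say. We may assume that $v_0=(n_1,n_2;m_1,m_2)$ is non-resonant, since otherwise $R_g=0$. Then $\mu[\x]=\mu[v_0]$, so $K(v_0)^{2\s}\les\jb{\mu[\x]}^{1/2}$ and $\Pi_1\les N^{4\s}\jb{\mu[\x]}^{1/2}$. For each nonzero term of $R_g$, either \eqref{off} applies, or $|\Phi(v)|\sim|\Phi(v')|$. In the latter case both are comparable to $\pi N^{\al-2}$ for one of the two quartets. Since $4\s<\al-2$, this proves \eqref{claim}.
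\end{proof}

\subsection{Local estimates and uniqueness}
Write \eqref{eqF} as
\[
(i\partial_t-\mu(n))u_n=\NN_n(u)-\big(|u_n|^2-|u_n(0)|^2\ind_{|n|>M}\big)u_n .
\]
The coefficient in parentheses is $O(M^{4\s}(X^2+X^6))$. This follows from \eqref{A1} for $|n|>M$ and is immediate for $|n|\le M$. Since $\s<\s_*$, we have $\dl^{\frac12-2\eps}M^{2\s+C\eps}\le1$. Hence \eqref{lin}, Lemma \ref{Ltri}, and Proposition \ref{Pres} give, for $T\le\dl$,
\begin{align}
\|u\|_{Y^{s,b}_T}&\les1+T^\eps(X^3+X^7),\label{loc1}\\
\|u-\tilde u\|_{Y^{s,b}_T}&\les T^\eps(X^2+X^6)\|u-\tilde u\|_{Y^{s,b}_T}.\label{loc2}
\end{align}
Estimate \eqref{loc2} gives uniqueness for a short time; any $u_0\in H^s$ satisfies $\|u_0\|_{H^s_M}\le1$ for large $M$. If $M$ is large, so that $\dl$ is small, then \eqref{loc1} and a continuity argument show that
\begin{equation}\label{loc3}
\|u\|_{Y^{s,b}_\dl}\les1\quad\text{for smooth solutions with }\|u_0\|_{H^s_M}\le1 .
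\end{equation}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem \ref{T1}]
By time reversal it suffices to consider $[0,T]$. Let $u_0^k\to u_0$ in $H^s$ with $u_0^k$ smooth, and let $u^k$ be the corresponding solutions. Take $M$ so large that $\|u^k_0\|_{H^s_M}\le\frac12$ for all $k$, and that $M^{-\g}(1+T)$ is small.

Apply \eqref{loc3} and \eqref{A3} on consecutive intervals of length $\dl$, redefining $\mu$ at the start of each. Together with \eqref{bdry}, this shows inductively that
\[
\|u^k(j\dl)\|^2_{H^s_M}\le\tfrac14+CM^{-\g}(1+j\dl)\le1\qquad\text{for }j\dl\le T+1 .
\]
By \eqref{A1}, the quantity in \eqref{act} is then bounded uniformly in $k$. The various sequences $\mu$ thus differ by bounded amounts. Consequently $u^k$ is bounded in $Y^{s,b}_T$, uniformly in $k$, where $\mu$ is given by \eqref{mu} with the data $u^k_0$.

Along a subsequence, each $u^k_n$ converges uniformly on $[0,T]$. The limit $u$ belongs to the space $Y^{s,b}_T$ associated with $u_0$ and satisfies \eqref{act}. It solves \eqref{eqF}, because the tail estimate in Lemma \ref{Ltri} is uniform in $k$. Moreover,
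\[
\sum_{|n|>L}|n|^{2s}|u^k_n(t)|^2\le\sum_{|n|>L}|n|^{2s}|u^k_n(0)|^2+C(M,T)L^{2s},
\]
so the convergence holds in $C([0,T];H^s)$.

By \eqref{act}, the uniqueness class is unchanged if $\mathcal J$ is defined using $u(t_0)$ in place of $u_0$. Short-time uniqueness therefore gives uniqueness on $[0,T]$, and the whole sequence $u^k$ converges to $u$. As the smooth approximating sequence was arbitrary, a diagonal argument gives continuity of the solution map.
\end{proof}

\section{Ill-posedness on the circle}\label{S4}

In this section $\al\ge4$ and $M=1$, and $\g,\eps$ depend only on $\al$.

\subsection{The initial data}
Fix integers $J>j_0\gg1$ and $\kappa\in\{0,2^{J-j_0}\}$, and let $L_j=2^{3j^2}$. We write $o(1)$ for quantities that tend to zero as $j_0\to\infty$, uniformly in $J$, $\kappa$, and time.

We build a set $E\subset\Z$ with levels $j_0,\dots,J$. Level $j_0$ consists of $n_*=L_{j_0}$. To each element $a$ of level $j-1$ we attach one \emph{triple} $\Delta=(a,a',a'')$ if $j<J$, and $\kappa$ triples if $j=J$. Here the numbers $a'$ are distinct multiples of $4^{-j-1}L_j$ in $[L_j,\frac54L_j]$, and $a''=-a-a'$. There are enough such multiples, since at most $4^j$ are needed. The numbers $a'$ and $a''$ form level $j$. Put $S=E\cup(-E)$, and give $-n$ the level of $n$.

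Elements of level $j$ have absolute value in $[0.9L_j,1.3L_j]$, and the spacing of the numbers $a'$ is $2^{4j-5}L_{j-1}$. This has two consequences.
\begin{itemize}
\item Distinct elements of $S$ whose larger level is $j$ differ by at least $L_{j-1}/2$.
\item The only zero-sum triples in $S$ are the permutations of the triples $\pm\Delta$. Indeed, exactly two entries must have the top level $j$. Their sum is nonzero and $O(L_{j-1})$, so they are $\pm(a',a'')$ for some $\Delta$.
\end{itemize}

We write $X\lap Y$ for $X\le C^jY$, where $j$ is the highest level involved. Note that $C^j=L_j^{o(1)}$, that $L_{j+2}\lap L_{j-1}$, and that at most $C^j$ elements have level at most $j$. Hence terms of size $\lap L_j^{-\theta}$, indexed by a bounded number of elements of $S$, sum over all top levels $j\ge i$ to $O(L_i^{-\theta+o(1)})$.

For $n\in S$ of level $j$ we choose $A_n=A_{-n}\in[L_{j+2}^{\al/3},2L_{j+2}^{\al/3}]$, and set $\mu(n)=\om(n)-A_n$. We require that
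\begin{equation}\label{nonres}
|\mu[\x]|\ge N_{\min}\quad\text{for sextets in $S$, unless $(|m_i|)$ is a permutation of $(|n_i|)$.}
\end{equation}
To achieve this, list $E$ by increasing level and choose the $A_n$ in turn. At most $C^j$ of the expressions $\mu[\x]$ have $A_n$ as the last variable with a nonzero coefficient. For each of them, the condition $|\mu[\x]|\ge|n|$ excludes an interval of length $O(L_j)$, so a choice exists. All choices at levels below $J$ are made independently of $J$ and $\kappa$.

In the exceptional case of \eqref{nonres}, we can reorder so that $m_i=\pm n_i$, and the entries that change sign sum to zero. So either $\bm$ is a permutation of $\bn$, or $\x=\pm(\Delta;-\Delta)$ up to permutations.

Put $A_n=0$ for $n\notin S$. Let $u$ be the smooth solution with
\[
u_{\pm n_*}(0)=(A_{n_*}\pm\tfrac12)^{1/2},\qquad u_n(0)=A_n^{1/2}\quad\text{for }n\ne\pm n_* .
\]
If $s<-\frac\al6$, then $\|u(0)\|_{H^s}=o(1)$. For fixed $j_0$, the data converge in $H^s$ as $J\to\infty$, and the limit is the same for both choices of $\kappa$.

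We need the value of $\TT$ at $(\Delta;-\Delta)$. With $y=a/a'$, the nine channels give
\begin{align*}
(a')^\al\,\TT={}&\frac2{|y|^\al-(2+y)^\al}+\frac2{1-(1+2y)^\al}+\frac2{(1+y)^\al-(1-y)^\al}\\
&+\frac1{1+(1+y)^\al-|y|^\al}+\frac{2|y|^\al}{|y|^{2\al}-((1+y)^\al-1)^2} .
\end{align*}
As $y\to0$, this tends to $\frac32-\frac1\al-2^{1-\al}>0$. We can therefore define $\lambda_\Delta>0$ by
\[
\lambda_\Delta^2=16\,\TT(\Delta;-\Delta)\prod_{n\in\Delta}u_n(0)u_{-n}(0),
\]
and if $a'$ has level $j$, then
\begin{equation}\label{lam}
8^j\le\lambda_\Delta\le C^j .
\end{equation}

\subsection{Decomposition of the solution}
Let $T>0$ be small, depending only on $\al$. Put $V_n=|u_n|^2-A_n$, and let $t_*\le T$ be maximal such that $\sup_n|V_n|\le2$ on $[0,t_*]$. We work on this interval, and define
\[
z_n(t)=u_n(0)\exp\Big(-it\mu(n)+i\int_0^tV_n\Big)\quad(n\in S),\qquad z_n=0\quad(n\notin S).
\]
Then $i\dot z_n=(\om(n)-|u_n|^2)z_n$, and the phase $\int_0^tV_n$ is $2$-Lipschitz. In estimates we extend $V_n$ by zero and multiply $z$ by a fixed smooth time cutoff.

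Call $v$ an \emph{$S$-quartet} if it is non-resonant and $n_1,n_2,m_1\in S$. Let $K_1\ge K_2\ge K_3$ now denote the absolute values of these three entries. The separation of $S$ and Lemma \ref{Lphi} give
\begin{equation}\label{Sq}
|\Phi(v)|\gap K_1^{\al-1}K_2,\qquad |z_{n_1}z_{n_2}z_{m_1}|\lap(K_1K_2K_3)^{\al/6}\lap|\Phi(v)|^{1/2}(K_3/K_1)^{\al/6}.
\end{equation}
Define
\[
r_m=\sum_{\substack{S\text{-quartets}\\ m_2=m}}\frac{z_{n_1}z_{n_2}\bar z_{m_1}}{\Phi(v)},\qquad w=u-z-r .
\]

One interaction of $z$ with $w$ is not perturbative when $\al\le6$, and we remove it by a Bogoliubov transformation. For $n\in S$ of level $j$, let $C_n=\{m:|m-n|\le L_j^{2/5}\}$. These sets are disjoint. Call $m\in C_n\setminus\{n\}$ a \emph{side mode}, and put $m^*=2n-m$ and
\[
D_m=\om(m)+\om(m^*)-2\mu(n)\sim|m-n|^2L_j^{\al-2}.
\]
Let $\beta_m\sim D_m^{-1}$ be the smaller root of $1-D_m\beta+|u_n(0)|^4\beta^2=0$. On side modes set
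\[
\mu(m)=\om(m)-\beta_m|u_n(0)|^4,\qquad(\BB U)_m=\beta_mz_n^2\,\overline{U_{m^*}} .
\]
Set $(\BB U)_m=0$ for all other $m$, and $\mu=\om$ outside the sets $C_n$. Then $|\mu-\om|\lap L_j^{\al/3}$ on $C_n$, so $\mu$ is admissible. Also,
\begin{equation}\label{beta}
|\beta_mz_n^2|\lap|m-n|^{-2}L_j^{2-2\al/3}.
\end{equation}
By \eqref{Sq}, a term of $r$ has $Y^{\eps,b'}$-norm $\lap K_1^\eps|\Phi|^{b'-1/2}$. Hence
\begin{equation}\label{r}
\|r\|_{Y^{\eps,b'}}+\|r\|_{L^\infty_tH^\eps}=o(1).
\end{equation}

\begin{lemma}\label{LB}
Consider the integral in Lemma \ref{Lquad} with $|a(v)|\les1$. Suppose that at most two of the four functions equal $z$, and that each of the others is $U^i$ or $\BB U^i$ with $\|U^i\|_{Y^{0,b'}}\le1$. Omit the quartets $(n,n;m,m^*)$ and $(m,m^*;n,n)$, with $m$ a side mode of $n$, when both entries $n$ are carried by $z$.

Then the integral is $O(K^{-\g})$, apart from a part of size $O(K^{o(1)})$. In that part at most one function is $z$, and all entries are comparable to $K$.
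\end{lemma}

\begin{proof}
Let $\s_1=\frac\al6+\frac1{100}$. Then $\|z\|_{Y^{-\s_1,1}}\les1$. We first check that the product of the weights $|n|^{\s_1}$ over the entries carried by $z$ is $\les K^{-\g}|\Phi|^{1/2}$. For one entry, this follows from $|\Phi|\ges K^{\al-2}$. For two entries, the larger being $n$, we have $|\Phi|\ges|n|^{\al-6/5}$. This holds by separation if they are distinct, and by the omission if they are equal. It suffices, since $4\s_1<\al-\frac65$. If $\BB$ does not occur, Lemma \ref{Lquad} now applies.

On a side mode $m$ of $n$, put $\mu'(m)=2\mu(n)-\mu(m^*)$. Then $|\mu'(m)-\om(m)|\les|m|^{\al-6/5}$. By \eqref{beta}, the $H^{b'}_t$-norms of $e^{it\mu'(m)}(\BB U)_m$ are summable over $m$. So the $L^2$ and $L^6$ bounds in the proof of Lemma \ref{Lquad} hold for $\BB U$ by the triangle inequality, with modulations measured from $\mu'$. That proof therefore covers the quartets with $|\Phi|\ge K^{\al-11/10}$.

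The remaining quartets contain a side mode and have diameter $O(K^{9/10})$. They meet at most one element of $S$. By the omission, at most one function is $z$. At each time, estimate one factor $\BB U$ in $\ell^1$, which gives $K^{2-2\al/3+o(1)}$ by \eqref{beta}. Estimate $z$ in $\ell^1$, which gives $K^{\al/6+o(1)}$. If $z$ is absent, estimate another factor in $\ell^1$ instead, at the cost $K^{1/2}\le K^{\al/6}$. Put the last two factors in $\ell^2$. Since $Y^{0,b'}\subset L^q_tL^2_x$ for $2\le q\le4$, the total is $O(K^{2-\al/2+o(1)})$, and $\al\ge4$.
\end{proof}

\begin{proposition}\label{Pw}
On $[0,t_*]$ we have $w=(1-\BB)\psi'$ with $\|\psi'\|_{Y^{\eps,b}_{t_*}}=o(1)$.
\end{proposition}

\begin{proof}
Let $F$ be $\NN(u)-\NN(z)$ with the terms $z_n^2\,\overline{(r+w)_{m^*}}$ removed on side modes. From the equations for $u$ and $z$,
\[
i\dot w_m=(\om(m)-A_m-V_m)w_m+z_n^2\,\overline{w_{m^*}}+F_m+e_m ,
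\]
where the second term is present only on side modes. The error $e$ consists of $z_n^2\,\overline{r_{m^*}}$ and of the terms of $r$ multiplied by $|u_{n_1}|^2+|u_{n_2}|^2-|u_{m_1}|^2-|u_m|^2$. By \eqref{Sq}, each term is $\lap K_1^{\al/3-(\al-1)/2}$. So $\|e\|_{L^\infty_tH^\eps}=o(1)$.

Let $\psi=(1+\BB)w$. The equation defining $\beta_m$ gives
\[
(i\partial_t-\mu(m))\psi_m=\big((1-\BB)(F+e)\big)_m+O(|w_m|+|w_{m^*}|),
\]
with $w_{m^*}$ present only on side modes. The operator $\BB^2$ multiplies each mode by a small constant. Hence $w=(1-\BB)\psi'$, where $\psi'=(1-\BB^2)^{-1}\psi$ has the same norms as $\psi$ up to constants.

Put $X=\|r\|_{Y^{\eps,b'}}+\|\psi\|_{Y^{\eps,b}_t}$. We test $F$ against $(1-\BB)U$ with $U\in Y^{-\eps,b'}$, noting that $\BB$ is symmetric for the real inner product. Lemma \ref{LB} applies. In its exceptional part, the Sobolev weights gain $K^{-\eps}$. Terms containing $z$ have $K\ges L_{j_0}$. Therefore
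\[
\|(1-\BB)F\|_{Y^{\eps,-b'}_t}\les o(1)(X+X^2)+X^3 .
\]
Since $w(0)=-r(0)$, estimates \eqref{lin} and \eqref{r} give
\[
X\les o(1)+T^{1-\eps}X+o(1)(X+X^2)+X^3 .
\]
For small $T$, a continuity argument in $t$ yields $X=o(1)$.
\end{proof}

\subsection{Evolution of the actions}
For $n\in E$ and for a triple $\Delta$, put
\[
d_n=|u_n|^2-|u_{-n}|^2,\qquad q_n(t)=\int_0^td_n,\qquad\theta_\Delta=\sum_{n\in\Delta}q_n .
\]
Thus $z_n\bar z_{-n}$ has phase $q_n$, and $z_{(\Delta;-\Delta)}$ has phase $\theta_\Delta$.

\begin{proposition}\label{Pact}
For $n\in E$ of level $j$ and $t\le t_*$, we have $V_n+V_{-n}=O(L_j^{-\eps})$ and
\begin{equation}\label{pend}
d_n=\tilde d_n+O(L_j^{-\eps}),\qquad\text{where}\quad
\tilde d_n(t)=d_n(0)-\sum_{\Delta\ni n}\lambda_\Delta^2\int_0^t\sin\theta_\Delta .
\end{equation}
\end{proposition}

\begin{proof}
Use \eqref{dQ} with $g=\ind_{C_n}\pm\ind_{C_{-n}}$. By \eqref{r} and Proposition \ref{Pw},
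\[
Q_g(u)=|u_n|^2\pm|u_{-n}|^2+O(L_j^{-2\eps}).
\]
Only quartets with $K(v)\ges L_j$ contribute to \eqref{dQ}, and $g[v]=0$ on those omitted in Lemma \ref{LB}. Integrate over $[0,t]$ and expand $u=z+r+w$.

The terms with at most two factors $z$ are $O(L_j^{-\eps})$ by Lemma \ref{LB}. In its exceptional part, the Sobolev weights gain $K^{-3\eps}$.

For the other terms we use
\begin{equation}\label{osc}
\Big|\int_0^te^{i\nu t'}f(t')\,dt'\Big|\les\jb\nu^{-a}\|f\|_{H^a},\qquad0\le a\le1,
\end{equation}
which follows by interpolation between $a=0$ and $a=1$. By symmetry, a term with three factors $z$ is indexed by an $S$-quartet. If the fourth factor is $z$ or $w$, the frequency of oscillation is comparable to $|\Phi|$ by \eqref{Sq}, whether that factor is measured from $\mu$ or from $\mu'$. If it is $z$, then \eqref{osc} with $a=1$ bounds the term by $\lap K_1^{\al/6}|\Phi|^{-1/2}$. If it is $w$, then \eqref{osc} with $a=b$ bounds it by $\lap|\Phi|^{-\eps}$. Both bounds sum to $O(L_j^{-\eps})$.

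The terms with three factors $z$ and one factor $r$ add up to
\begin{equation}\label{main}
2\im\sum_\x\frac{g[v]}{\Phi(v')}\int_0^tz_\x\,dt' .
\end{equation}
Here $(v,v')$ is a fixed channel, and $\x$ runs over the sextets in $S$ for which $v$ and $v'$ are non-resonant. The bounds \eqref{Sq} apply to both quartets; we use primes for $v'$.

First suppose that \eqref{nonres} applies. By \eqref{osc}, the term is $\les|z_\x|\,|\Phi(v')|^{-1}|\mu[\x]|^{-1}$. If $|\Phi(v)|$ and $|\Phi(v')|$ differ by more than a factor of $2$, then $|\mu[\x]|\sim\Phi^*\gap N_{\max}^{\al-1}$, and the term is $\lap(\Phi^*)^{-1/2}$. Otherwise, say $K_1=N_{\max}$. Comparing the two values of $\Phi$ gives $K_1'\gap K_3$. So the term is
\[
\lap\Big(\frac{K_3K_3'}{K_1K_1'}\Big)^{\al/6}N_{\min}^{-1}\lap\Big(\frac{N_{\min}}{N_{\max}}\Big)^{\al/6}N_{\min}^{-1}\le N_{\max}^{-2/3}.
\]
These terms also sum to $O(L_j^{-\eps})$.

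If $\bm$ is a permutation of $\bn$, the term in \eqref{main} is real and does not contribute. There remain the sextets $\pm(\Delta;-\Delta)$, each with $36$ orderings. They are unpaired and have $\Omega=0$. As in \eqref{dE} and \eqref{Rg}, they contribute
\[
\tfrac i9\sum_\x g[\x]\,\TT\int_0^tz_\x=-8\sum_\Delta g[(\Delta;-\Delta)]\,\TT(\Delta;-\Delta)\int_0^t\im z_{(\Delta;-\Delta)} .
\]
For the plus sign in $g$ we have $g[(\Delta;-\Delta)]=0$. For the minus sign it equals $2$ if $n\in\Delta$, and $0$ otherwise.
\end{proof}

\subsection{Motion of the root}

\begin{proof}[Proof of Theorem \ref{T2}]
Consider the energy of the system of pendula,
\[
\mathcal E=\tfrac12\sum_{n\in E}\tilde d_n^{\,2}+\sum_\Delta\lambda_\Delta^2(1-\cos\theta_\Delta),\qquad\mathcal E(0)=\tfrac12 .
\]
By \eqref{pend} and \eqref{lam},
\[
\dot{\mathcal E}=\sum_\Delta\lambda_\Delta^2\sin\theta_\Delta\sum_{n\in\Delta}(d_n-\tilde d_n)=o(1).
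\]
Hence $|d_n|\le1+o(1)$, and Proposition \ref{Pact} gives $|V_n|\le1$ on $S$. Outside $S$ we have $V_n=|r_n+w_n|^2=o(1)$. It follows that $t_*=T$. Since $\theta_\Delta$ is continuous and $\theta_\Delta(0)=0$, the energy bound also gives
\begin{equation}\label{lock}
|\theta_\Delta|\les\lambda_\Delta^{-1}\le8^{-j}.
\end{equation}

Define $h_{n_*}=1$, and $h_{a'}=h_{a''}=-h_a/2$ for each triple. Then $\sum_{n\in\Delta}h_n=0$, so $\sum_nh_n\tilde d_n$ is constant and equal to $1$. Therefore
\begin{equation}\label{mom}
\sum_{n\in E}h_nq_n(T)=T+o(1).
\end{equation}
Let $G_j$ be the part of this sum coming from level $j$. For each triple,
\[
h_{a'}q_{a'}+h_{a''}q_{a''}=\tfrac12h_a(q_a-\theta_\Delta),
\]
and $\sum|h_a|=1$ on each level below $J$. By \eqref{lock},
\[
G_j=\tfrac12G_{j-1}+O(8^{-j})\quad(j_0<j<J),\qquad G_J=\tfrac\kappa2\big(G_{J-1}+O(8^{-J})\big).
\]
Thus $G_j=2^{j_0-j}(q_{n_*}(T)+o(1))$ for $j<J$, and $G_J=\kappa2^{j_0-J}(q_{n_*}(T)+o(1))$. Inserting this in \eqref{mom}, we find
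\[
q_{n_*}(T)=\frac T{2-2^{j_0-J+1}+\kappa2^{j_0-J}}+o(1).
\]
As $J\to\infty$, the fraction tends to $T/2$ for $\kappa=0$ and to $T/3$ for $\kappa=2^{J-j_0}$.

Finally, $\|u-z\|_{L^\infty_TL^2}=o(1)$ by \eqref{r} and Proposition \ref{Pw}. Hence $\|u\|_{L^\infty_TH^s}=o(1)$ and
\[
u_{n_*}(T)\,\overline{u_{-n_*}(T)}=A_{n_*}\big(e^{iq_{n_*}(T)}+o(1)\big).
\]
Fix $j_0$ large in terms of $s$, $T$, and $\eta$. The solutions $u^J$ and $\tilde u^J$ given by the two values of $\kappa$ then have all the required properties.
\end{proof}

\end{document}
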